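\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=0.8in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\intI}{\mathcal{I}}
\newcommand{\vomega}{\vec{\omega}}
\newcommand{\vchi}{\vec{\chi}}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{obs}[lemma]{Observation}
\newtheorem*{restated}{Theorem \ref{thm:main}}

\title{A short proof that crossing tournaments are polynomially $\vec{\chi}$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Crew, Fan, Koerts, Moore, and Spirkl (2026) proved that a crossing tournament with clique number $\omega$ has dichromatic number at most $15\omega^4+2\omega^3\log_2(\omega)+6\omega^3$. They did so by rebuilding a colouring procedure for circle graphs in a setting where overlapping intervals need not be adjacent.

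Can this rebuilding be avoided? We show that it can: once each right endpoint is moved to a running maximum, the graphs to be coloured become subgraphs of ordinary circle graphs with clique number at most $2\omega$. This leads to a short, self-contained proof of the bound $12\omega^4+8\omega^3$. Combining the same reduction with a theorem of Davies (2022) improves the bound to $O(\omega^3\log\omega)$.
\end{abstract}

\section{Introduction}

All graphs and tournaments in this paper are finite, simple and non-empty, and $[k]$ stands for $\{1,\dots,k\}$. The chromatic number and the clique number of a graph $G$ are written $\chi(G)$ and $\omega(G)$.

Let $T$ be a tournament and let $\prec$ be a total ordering of $V(T)$. The corresponding \textbf{backedge graph} has vertex set $V(T)$, and two vertices $u\prec v$ are adjacent in it when $v\rightarrow u$ in $T$. The \textbf{dichromatic number} $\vchi(T)$, due to Neumann-Lara \cite{neumann}, is the least number of acyclic sets that partition $V(T)$. An independent set of a backedge graph $G$ is acyclic in $T$, so $\vchi(T)\leq\chi(G)$. Following Aboulker, Aubian, Charbit, and Lopes \cite{original}, the \textbf{clique number} $\vomega(T)$ is the least value of $\omega(G)$ over the backedge graphs $G$ of $T$. A class of tournaments is \textbf{polynomially $\vchi$-bounded} if $\vchi$ is bounded on it by a polynomial in $\vomega$.

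An \textbf{interval system} is a finite set $\intI$ of closed intervals $I=[L(I),R(I)]$ of the real line whose $2|\intI|$ endpoints are distinct. (Only the order of the endpoints matters, so open intervals would do equally well.) We say that $I$ lies \textbf{to the left of} $J$ if $R(I)<L(J)$. The \textbf{crossing tournament} of $\intI$ has vertex set $\intI$, and for $L(I)<L(J)$ it has the arc $J\rightarrow I$ if $I$ and $J$ intersect, and the arc $I\rightarrow J$ otherwise. In other words, ordering by left endpoint gives the interval graph of $\intI$ as a backedge graph.

These tournaments were introduced by Nguyen, Scott, and Seymour \cite{crossing}. Aboulker et al.\ \cite{pod} showed that tournaments whose arc sets are unions of boundedly many partial orders are polynomially $\vchi$-bounded, and that this criterion does not cover crossing tournaments. The class was then dealt with by the following result.

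\begin{theorem}[Crew, Fan, Koerts, Moore, and Spirkl \cite{source}]\label{thm:source}
Every crossing tournament $T$ with $\vomega(T)=\omega$ satisfies
$$\vchi(T)\leq 15\omega^4+2\omega^3\log_2(\omega)+6\omega^3.$$
\end{theorem}

This result is closely tied to circle graphs. Two intervals \textbf{overlap} if they intersect and neither contains the other, that is, if their endpoints alternate. The \textbf{overlap graph} of $\intI$ has vertex set $\intI$ and the overlapping pairs as its edges, and the graphs arising in this way are the \textbf{circle graphs}. Gy\'arf\'as \cite{gyarfas} bounded their chromatic number by a function of their clique number, and Davies and McCarty \cite{mccarty} found the first polynomial bound, which is quadratic. The correct order of growth was determined by Davies.

\begin{theorem}[Davies \cite{davies}]\label{thm:davies}
For $k\geq 2$, a circle graph with clique number at most $k$ has chromatic number at most $2k\log_2(k)+2k\log_2(\log_2(k))+10k$.
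\end{theorem}

We give a much shorter proof of Theorem \ref{thm:source}, with a bound that is smaller for every $\omega\geq 1$. The proof is self-contained; in particular, it does not use Theorem \ref{thm:davies}.

\begin{theorem}\label{thm:main}
Every crossing tournament $T$ with $\vomega(T)=\omega$ satisfies
$$\vchi(T)\leq 12\omega^4+8\omega^3.$$
\end{theorem}

If we do allow ourselves Theorem \ref{thm:davies}, then Section \ref{sec:reduce} alone is enough, and the exponent drops.

\begin{cor}\label{cor:cubic}
Every crossing tournament $T$ with $\vomega(T)=\omega$ satisfies
$$\vchi(T)\leq 4\omega^3\bigl(\log_2(\omega)+\log_2(\log_2(2\omega))+6\bigr).$$
\end{cor}

Let us outline the argument and say which parts of it are borrowed. We begin as in \cite{source}, splitting an optimal backedge graph into $\omega^2$ parts in which every edge joins two overlapping intervals (Lemma \ref{lem:split}). The obstacle met in \cite{source} is that a part may contain arbitrarily many pairwise overlapping intervals, so bounds for circle graphs do not apply to its overlap graph. The authors of \cite{source} therefore rework the proof in \cite{davies}, importing three of its lemmas and maintaining an additional invariant through a sequence of eight claims.

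We change the intervals instead. The new step, Lemma \ref{lem:stretch}, stretches them to the right until their right endpoints appear in the order that defines the backedge graph. The ends of every edge still overlap afterwards, and every pairwise overlapping family is now a union of two cliques. From then on the tournament and its ordering can be forgotten.

It remains to colour an ordinary circle graph, and for completeness we prove a suitable quadratic bound in Section \ref{sec:circle}. The strategy there is that of Davies and McCarty \cite{mccarty}: cut greedily, count the pieces, and insert the cuts by bisection. The count along diagonals is taken from Davies \cite{davies}. We only streamline their argument, by recording it in a binary tree in place of an ordered system of pillars.

\section{Colouring Crossing Tournaments}

We colour partial orders by the following standard observation, which is the proof of Mirsky's theorem \cite{mirsky}.

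\begin{obs}\label{obs:height}
In a finite poset, let the \textbf{height} of $x$ be the largest size of a chain with maximum element $x$. Then distinct comparable elements have distinct heights, and if no chain has more than $k$ elements, then all heights lie in $[k]$.
\end{obs}

\subsection{Stretching the Intervals}\label{sec:reduce}

Let $T$ be the crossing tournament of an interval system $\intI$; we may assume that all endpoints are integers. Let $G$ be the backedge graph of $T$ for an ordering $\prec$, and let $\omega=\omega(G)$. By the definition of $T$, two intervals $I\prec J$ are adjacent in $G$ exactly when
\begin{itemize}
    \item[(a)] $J$ lies to the left of $I$, or
    \item[(b)] $I$ and $J$ intersect and $L(I)<L(J)$.
\end{itemize}

\begin{definition}
A set $X\subseteq\intI$ is \textbf{tidy} if for all $I\prec J$ in $X$, the interval $J$ is neither to the left of $I$ nor contained in $I$.
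\end{definition}

\begin{lemma}[Crew, Fan, Koerts, Moore, and Spirkl \cite{source}, Section 2.1]\label{lem:split}
The set $\intI$ can be partitioned into at most $\omega^2$ tidy sets.
\end{lemma}

\begin{proof}
The relations ``$I\prec J$ and $J$ lies to the left of $I$'' and ``$I\prec J$ and $J\subset I$'' are strict partial orders on $\intI$. Their chains are cliques of $G$, by (a) and (b) respectively. Label each interval with its pair of heights in these two orders. By Observation \ref{obs:height}, there are at most $\omega^2$ labels, and the intervals with a given label form a tidy set.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:stretch}
If $X$ is tidy, then $G[X]$ is isomorphic to a (not necessarily induced) subgraph of a circle graph with clique number at most $2\omega$.
\end{lemma}

\begin{proof}
List $X$ as $I_1\prec\dots\prec I_n$, and put
$$r_i=\max\{R(I_1),\dots,R(I_i)\},\qquad I_i^*=\left[L(I_i),\ r_i+\frac{i}{n+1}\right].$$
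The new right endpoints are not integers and increase strictly with $i$, so the $I_i^*$ form an interval system. We show that its overlap graph is as required.

Let $I_iI_j$ be an edge of $G$ with $i<j$. Tidiness rules out (a), so (b) holds, and hence
$$L(I_i)<L(I_j)<R(I_i)<R(I_i^*)<R(I_j^*).$$
Thus $I_i^*$ and $I_j^*$ overlap.

Now let $C\subseteq[n]$ be a non-empty set such that the intervals $I_j^*$ with $j\in C$ pairwise overlap. Their right endpoints increase with $j$, so their left endpoints do as well. By (b), any of the original intervals $I_j$ with $j\in C$ that share a point therefore form a clique of $G$. To prove $|C|\leq 2\omega$, it now suffices to find two points such that each $I_j$ with $j\in C$ contains one of them.

Let $i=\min C$, and let $J$ be the interval among $I_1,\dots,I_i$ with $R(J)=r_i$. Take any $j\in C$. Since $I_j^*$ meets $I_i^*$ and $L(I_j)$ is an integer, we have $L(I_j)\leq r_i=R(J)$, so $I_j$ is not to the right of $J$. Since $J\preceq I_j$ and $X$ is tidy, $I_j$ is neither to the left of $J$ nor properly contained in $J$. Hence $I_j$ contains $L(J)$ or $R(J)$, as desired.
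\end{proof}

\subsection{A Quadratic Bound for Circle Graphs}\label{sec:circle}

In this section, $k$ is a positive integer and $\intI$ is any interval system with no $k+1$ pairwise overlapping intervals. Let $P$ be the set of its endpoints. A \textbf{block} is a non-empty set of consecutive points of $P$, and two disjoint blocks are \textbf{linked} if some interval of $\intI$ has an endpoint in each.

\begin{lemma}\label{lem:cut}
Let $A_1,\dots,A_m,B$ be pairwise disjoint blocks with $|B|\geq 2$. Then $B$ can be partitioned into $n$ blocks, where $2\leq n\leq\max(2,m)$, each of which is linked to at most $2k$ of $A_1,\dots,A_m$.
\end{lemma}

\begin{proof}
Cut $B$ from left to right into blocks $B_1,\dots,B_n$, making each as long as possible subject to being linked to at most $2k$ of the $A_i$. If $n=1$, then any partition of $B$ into two blocks will do, so let $n\geq 2$. Adding a point to a block creates at most one new link, so each of $B_1,\dots,B_{n-1}$ is linked to exactly $2k$ of the $A_i$.

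Close the line up into a circle, and renumber the $A_i$ so that $A_1,\dots,A_m,B_1,\dots,B_n$ appear in this cyclic order. For each of the $2k(n-1)$ linked pairs $(A_i,B_j)$ with $j\leq n-1$, choose an interval that links it. Two chosen intervals with the same value of $i-j$ have alternating endpoints, and so they overlap. Thus each of the $m+n-2$ possible values of $i-j$ occurs at most $k$ times. This gives $2k(n-1)\leq k(m+n-2)$, that is, $n\leq m$.
\end{proof}

\begin{definition}
A \textbf{block tree} is a rooted tree whose nodes are blocks, whose root is $P$, and in which every non-leaf node is the disjoint union of its two children. The \textbf{flanks} of a node $B$ are the siblings of $B$ and of its ancestors. The \textbf{load} of $B$ is the number of its flanks that are linked to it.
\end{definition}

The flanks of $B$ are disjoint from each other and from $B$. Extending a block tree below a leaf does not change the load of any existing node.

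\begin{theorem}\label{thm:circle}
Let $h$ be a positive integer with $2k+h\leq 2^h$. Then the overlap graph of $\intI$ has chromatic number at most $2k(k+h)$.
\end{theorem}

\begin{proof}
Choose a block tree with as many nodes as possible such that every leaf has load at most $2k+h$ and every node has load less than $2k+2h$. (The one-node tree qualifies.) We first show that every leaf is a single point.

Suppose that a leaf $B$ has at least two points. Let $A_1,\dots,A_m$ be the flanks linked to $B$, so that $m\leq 2k+h\leq 2^h$. Lemma \ref{lem:cut} cuts $B$ into blocks $B_1,\dots,B_n$ with $2\leq n\leq 2^h$. By repeatedly halving this list, extend the tree by at most $h$ levels below $B$ so that the new leaves are $B_1,\dots,B_n$. The flanks of a node $t$ levels below $B$ are the flanks of $B$, of which only the $A_i$ can be linked to it, together with $t$ further blocks. Hence each $B_j$ has load at most $2k+h$, and every other new node has load at most $m+h-1<2k+2h$. This contradicts the choice of the tree.

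Working down from the root, give each node $B$ a colour $c(B)\in[2k+2h]$ that differs from the colour of the parent of every flank linked to $B$. This is possible because these parents are proper ancestors of $B$, and there are fewer than $2k+2h$ of them.

For $I\in\intI$, let $N(I)$ be the smallest node containing both endpoints of $I$. It is not a leaf, so each of its two children contains one endpoint of $I$. The intervals assigned to the same node therefore have a common point. Among them, the overlapping pairs are exactly the comparable pairs of the partial order ``$L(I)<L(J)$ and $R(I)<R(J)$''. Let $g(I)\in[k]$ be the height of $I$ in this order, and colour $I$ with the pair $(c(N(I)),g(I))$.

To see that this colouring is proper, let $I$ and $J$ overlap. If $N(I)=N(J)$, then $g(I)\neq g(J)$, so assume that $N(I)\neq N(J)$. Each of $I$ and $J$ has an endpoint between the endpoints of the other, so the blocks $N(I)$ and $N(J)$ intersect. By symmetry, we may assume that $N(J)$ is contained in a child of $N(I)$. One endpoint of $I$ lies in $N(J)$, and so the other lies in the other child of $N(I)$. That child is then a flank of $N(J)$ which is linked to $N(J)$ and has parent $N(I)$. Hence $c(N(I))\neq c(N(J))$.
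\end{proof}

\subsection{Proof of the Main Result}

\begin{restated}
Every crossing tournament $T$ with $\vomega(T)=\omega$ satisfies
$$\vchi(T)\leq 12\omega^4+8\omega^3.$$
\end{restated}

\begin{proof}
Let $G$ be a backedge graph of $T$ with $\omega(G)=\omega$. By Lemmas \ref{lem:split} and \ref{lem:stretch}, $V(G)$ splits into at most $\omega^2$ sets, each inducing a subgraph of a circle graph with clique number at most $k=2\omega$. Put $h=\omega+2$; then $2k+h=5\omega+2\leq 2^{\omega+2}$ for every positive integer $\omega$. By Theorem \ref{thm:circle}, each set can be coloured with $2k(k+h)=12\omega^2+8\omega$ colours. Using separate colours for different sets, we obtain $\vchi(T)\leq\chi(G)\leq\omega^2(12\omega^2+8\omega)$.
\end{proof}

Theorem \ref{thm:source} follows, since $2\omega^3\leq 3\omega^4$. To obtain Corollary \ref{cor:cubic}, repeat the last proof with Theorem \ref{thm:davies}, again for $k=2\omega$, in place of Theorem \ref{thm:circle}.

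\end{document}
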